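\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\hf}{\tfrac12}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}

\title{\large ON THE ORDER OF THE MELLIN TRANSFORM OF THE\\
FOURTH POWER OF THE RIEMANN ZETA-FUNCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Abstract.} {\small Let
$\Z_2(s)=\int_1^\infty|\zeta(\hf+ix)|^4x^{-s}\,dx$. The known bound
$\Z_2(\s+it)\ll t^{\frac43(1-\s)+\e}$ is improved for every $\hf<\s<1$, and
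the factor $\frac43$ is replaced by $1+o(1)$ as $\s\to1$. For any $\rho>0$,
Ivi\'c's conjecture $\Z_2(\s+it)\ll t^\e$ is shown to hold in a strip to the
left of $\s=1$, apart from a set of $t\in[T,2T]$ of measure $O(T^\rho)$. The
proofs rest on a power saving for the fourth moment twisted by $x^{-it}$.}

\section{The order problem for $\Z_2(s)$}

Y. Motohashi \cite{Mo1} continued the function
\[
\Z_2(s)=\int_1^\infty|\zeta(\hf+ix)|^4x^{-s}\,dx\qquad(s=\s+it,\ \s>1)
\]
meromorphically to the whole plane. Its only singularity for $\s>\hf$ is a pole
at $s=1$. Its growth in this half-plane controls both the error term in the
fourth moment of $\zeta(\hf+ix)$ and the eighth moment. A. Ivi\'c
\cite[Conjecture 2]{Iv1} proposed the analogue of the Lindel\"of hypothesis,
\begin{equation}\label{conj}
\Z_2(\s+it)\ll t^\e\qquad(\s>\hf,\ t\ge2).
\end{equation}

Let $\hf<\s<1$ be fixed. Ivi\'c, Jutila and Motohashi \cite{IJM} obtained the
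exponent $2(1-\s)+\e$. Theorem 3 of \cite{Iv1} asserts that
\begin{equation}\label{claim}
\Z_2(\s+it)\ll t^{1-\s+\e}.
\end{equation}
However, Ivi\'c later reported an oversight in the proof
\cite[Section 1]{Iv2}, and he replaced \eqref{claim} by
\begin{equation}\label{record}
\Z_2(\s+it)\ll t^{\frac43(1-\s)+\e}.
\end{equation}
This is the bound recorded in the survey \cite[(6.4)]{Iv4}, and as far as we
know it has not been improved.

We shall prove (Theorem \ref{T2}) that
\begin{equation}\label{new}
\Z_2(\s+it)\ll
\begin{cases}
t^{(565-566\s)/424+\e}&(\hf<\s\le\frac{17}{19}),\\[2pt]
t^{\frac{21}{16}(1-\s)+\e}&(\frac{17}{19}\le\s\le1).
\end{cases}
\end{equation}
In particular, $\frac43$ may be replaced by $\frac{141}{106}$ throughout. As
$\s\to1$ it may be replaced by $1+O(1/\log\frac1{1-\s})$ (Theorem \ref{T3}), so
that \eqref{claim} is recovered asymptotically. Finally, for $\s$ near $1$ the
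function decays like a power of $t$, which is more than \eqref{claim} or
\eqref{conj} asks, outside a set of measure $O(T^\rho)$ in $[T,2T]$ (Theorem
\ref{T4}). We do not prove \eqref{claim} or \eqref{conj} for all $t$ at any
fixed $\s<1$.

The problem is to estimate the twisted fourth moment
\[
F(X,t)=\int\varphi(x/X)\,|\zeta(\hf+ix)|^4x^{-it}\,dx,
\]
where $\varphi$ is a fixed smooth function supported in $[\hf,2]$. The ordinary
fourth moment gives
\begin{equation}\label{triv}
F(X,t)\ll X^{1+\e}.
\end{equation}
The spectral method of \cite{Iv2} improves on \eqref{triv} only for $X>t^{4/3}$,
which accounts for the exponent in \eqref{record}. We obtain a power saving as
soon as $X\ge t^{1+\eta}$, for any fixed $\eta>0$.

We write $F$ as a bilinear form in Farey fractions and cut it into short arcs.
Elements of $SL(2,\mathbb Z)$ carry many of these arcs to the same place, where
they become different oscillatory integral operators applied to the same pair of
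vectors. These operators do not commute, and this forces their sum to have small
norm. The use of Farey arcs and unimodular changes of variable is familiar from
the methods of Bombieri--Iwaniec \cite{BI} and Jutila \cite{Ju}. Taking iterated
commutators in order to approach the identity is the idea of the Solovay--Kitaev
theorem (see \cite{DN}). Power savings in related problems were recently found,
by other methods, by de Faveri--Pandey \cite{FP} for the sixth moment and by
J\"a\"asaari \cite{Ja} for the cubic moment of Hardy's function.

Sections 2 and 3 contain the lemmas on operators. The new estimate for $F(X,t)$
is proved in Section 4, and the spectral estimate in Section 5. The pointwise
bounds for $\Z_2(s)$ follow in Section 6, and \eqref{conj} is discussed in
Section 7.

Throughout, $t$ is large, $c>0$ is a fixed small constant, and $\e>0$ is
arbitrarily small and may change from line to line. A quantity is
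\emph{negligible} if it is $O(t^{-A})$ for every fixed $A$. For operators,
$O(\cdot)$ refers to the operator norm. The sign $\E$ denotes an average.

\section{Averages of unitary operators}

The first lemma is a substitute for Weyl differencing. It allows arbitrary
coefficients and needs no additive structure in the index set. Put
\[
B_k=3\cdot2^k-4 .
\]

\begin{lemma}\label{L1}
Let $k\ge2$. For $i=(p,q)$, $0\le p,q<J$, let $V_i$ be a unitary operator on a
Hilbert space, let $|c_i|\le1$, and put $A=\E_i\,c_iV_i$. For $1\le l\le k$ let
$i_l=(p_l,q_l)$ and $j_l=(p_l,q_l')$, where all the $p_l,q_l,q_l'$ are
independent and uniformly distributed. Write $V_{i,l}=V_i$ if $k-l$ is even and
$V_{i,l}=V_i^*$ otherwise, and define
\[
W_1=V_{i_1,1}^*V_{j_1,1},\qquad
W_l=(V_{i_l,l}^*W_{l-1}V_{i_l,l})^*\,(V_{j_l,l}^*W_{l-1}V_{j_l,l}).
\]
Then $\|Af\|^{B_k}\le\E\langle W_kf,f\rangle$ whenever $\|f\|\le1$.
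\end{lemma}

\begin{proof}
For $l\ge2$ the operator $C_l=\E W_l$ is an average of operators $S^*S$, so it
is positive. Hence we may suppose that $\|f\|=1$ and $\lambda=\|Af\|>0$.

Let $A_l=\E_i\,c_{i,l}V_{i,l}$ be $A$ or $A^*$ according as $k-l$ is even or
odd. Put $f_k=f$ and $f_{l-1}=A_lf_l/\|A_lf_l\|$. Since
$\|A_{l-1}f_{l-1}\|\ge\langle f_{l-1},A_lf_l\rangle=\|A_lf_l\|$, we have
$\|A_lf_l\|\ge\lambda$ for all $l$. The operator
$C_1=\E\,\overline{c_{i_1,1}}c_{j_1,1}W_1$ is also positive, and by convexity
$\langle C_1f_1,f_1\rangle\ge\|A_1f_1\|^2\ge\lambda^2$. For $l\ge2$, convexity
and the Cauchy--Schwarz inequality give
\begin{align*}
\lambda^2\langle C_{l-1}f_{l-1},f_{l-1}\rangle
&\le\|C_{l-1}^{1/2}A_lf_l\|^2
\le\E_i\langle V_{i,l}^*C_{l-1}V_{i,l}f_l,f_l\rangle\\
&\le\E_{W_{l-1}}\E_p\big\|\E_q\,V_{(p,q),l}^*W_{l-1}V_{(p,q),l}f_l\big\|
\le\langle C_lf_l,f_l\rangle^{1/2}.
\end{align*}
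As $B_1=2$ and $B_l=2B_{l-1}+4$, the lemma follows by induction.
\end{proof}

We apply this to operators on $L^2(\mathbb R)$. A \emph{symbol} is a real smooth
function $a(x,\xi)$ supported in a fixed compact set. We write $a=\OO(R)$ if $a$
and each of its derivatives is $O(R)$. The Weyl quantization
\[
\Op(a)f(x)=\frac t{2\pi}\iint e^{it(x-y)\xi}a\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi
\]
is self-adjoint. Put
\[
\widehat a=it\Op(a),\qquad U(a)=\exp\widehat a,\qquad
\ad_ab=\{a,b\}=a_\xi b_x-a_xb_\xi .
\]
Then $U(a)$ is unitary. For $a,b=\OO(1)$ one has \cite[Chapter 4]{Zw}
\begin{equation}\label{calc}
\Op(a)=O(1),\qquad[\widehat a,\widehat b]=\widehat{\{a,b\}}+O(1/t).
\end{equation}

For a piecewise continuous path of symbols $a_\theta$, $0\le\theta\le2$, the
Magnus series \cite{Ma}
\[
b_\theta=\int_0^\theta a_{\theta_1}\,d\theta_1
+\frac12\int_0^\theta\!\!\int_0^{\theta_1}\{a_{\theta_1},a_{\theta_2}\}
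\,d\theta_2\,d\theta_1+\cdots
\]
is the formal solution of
$\sum_{n\ge0}\ad_{b_\theta}^nb_\theta'/(n+1)!=a_\theta$ with $b_0=0$. A special
case is the Campbell--Hausdorff series $a*b=a+b+\hf\{a,b\}+\cdots$. These
series, and the series $e^{\ad_b}a$, will always be truncated at degree
$\lceil2/c\rceil$.

\begin{lemma}\label{L2}
Let $a_\theta,a,b=\OO(t^{-c})$. If $V'(\theta)=\widehat a_\theta V(\theta)$ and
$V(0)=1$, then $V(\theta)=U(b_\theta)+O(1/t)$. Moreover
\[
U(a)U(b)=U(a*b)+O(1/t),\qquad U(b)U(a)U(b)^*=U(e^{\ad_b}a)+O(1/t).
\]
\end{lemma}

\begin{proof}
By \eqref{calc}, the $u$-derivative of $U(ub)\,\widehat a\,U(ub)^*$ equals the
same expression with $\{b,a\}$ in place of $a$, up to $O(1/t)$. Iterating this
$\lceil2/c\rceil$ times, we find
\[
U(ub)\,\widehat a\,U(ub)^*=it\Op(e^{u\ad_b}a)+O(1/t)\qquad(|u|\le1).
\]
The last assertion follows, because $\|e^S-e^{S'}\|\le\|S-S'\|$ for
skew-adjoint $S,S'$. We also obtain
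\[
\frac{dU(b_\theta)}{d\theta}\,U(b_\theta)^*
=\int_0^1U(ub_\theta)\,\widehat{b_\theta'}\,U(ub_\theta)^*\,du
=\widehat a_\theta+O(1/t).
\]
Thus $V(\theta)^*U(b_\theta)$ has derivative $O(1/t)$, which is the first
assertion. For the second, take $a_\theta=b$ on $[0,1]$ and $a_\theta=a$ on
$(1,2]$.
\end{proof}

Every non-linear term of the Campbell--Hausdorff series is a combination of
iterated brackets whose innermost bracket is $\{a,b\}=\{a,b-a\}$. Hence
\begin{equation}\label{diff}
(-a)*b=b-a+\OO(R)\qquad\text{if}\quad\{a,b-a\}=\OO(R).
\end{equation}

\section{Sums of oscillatory integral operators}

Fix a smooth function $\omega(x,y)$ with compact support in $x>y$. For small
$m,\nu$ put
\[
\Phi_{m,\nu}(x,y)=\log\int_y^x\frac{dw}{(1-mw)^2-\nu w^2},
\]
and let $K_{m,\nu}$ be the operator with kernel
$t^{1/2}\omega(x,y)e^{it\Phi_{m,\nu}(x,y)}$. We have $\Phi_{0,0}=\log(x-y)$, so
the mixed derivative of $\Phi=\Phi_{m,\nu}$ does not vanish. By H\"ormander's
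theorem \cite[Chapter IX, \S1.1]{St}, an operator with kernel
$t^{1/2}\omega_1e^{it\Phi}$ is $O(R)$ if $\omega_1=\OO(R)$ is supported in
$\operatorname{supp}\omega$.

If $a=\OO(R)$, $R\le1$, and $\Op(a)$ acts in the variable $x$, then the
stationary phase expansion gives
\begin{equation}\label{wkb}
\Op(a)(\omega e^{it\Phi})
=\big(a(x,\partial_x\Phi)\,\omega+t^{-1}\omega_1\big)e^{it\Phi}
\end{equation}
with such an $\omega_1$, up to a function of negligible norm in
$L^2(\mathbb R^2)$.

\begin{lemma}\label{L3}
There are symbols $\phi_{m,\nu}$, smooth in $(m,\nu)$ near $(0,0)$ and
independent of $t$, such that for $m,\nu\ll t^{-c}$
\[
K_{m,\nu}=U(\phi_{m,\nu})K_{0,0}+O(|m|+|\nu|+1/t).
\]
They satisfy $\phi_{m,0}=m\psi_0+m^2\psi_1+\OO(|m|^3)$. For each $k\ge2$ the
symbol $\ad_{\psi_0}^{k-1}\psi_1$ has no zero on the set
$\mathcal C=\{(x,(x-y)^{-1}):(x,y)\in\operatorname{supp}\omega\}$.
\end{lemma}

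\begin{proof}
Let $\Phi_\theta$ and $K_\theta$ correspond to $(\theta m,\theta\nu)$. On a
compact subset of $\xi>0$, the equation $\xi=\partial_x\Phi_\theta(x,y)$ has a
smooth solution $y$ close to $x-1/\xi$. With this $y$, let $a_\theta(x,\xi)$ be
$\partial_\theta\Phi_\theta(x,y)$ times a fixed cut-off function which is
supported in $\xi>0$ and equals $1$ near $\mathcal C$. By \eqref{wkb},
\[
\partial_\theta K_\theta=\widehat a_\theta K_\theta+O(|m|+|\nu|+1/t).
\]
Integrating the derivative of $V(\theta)^*K_\theta$ and using Lemma \ref{L2}, we
get the first assertion with $\phi_{m,\nu}=b_1$.

Next, $\Phi_{m,0}=\log(x-y)-\log(1-mx)-\log(1-my)$. The equation
$\xi=\partial_x\Phi_{m,0}$ gives $y=x-\xi^{-1}-m\xi^{-2}+O(m^2)$, and then
\[
\partial_m\Phi_{m,0}=x+y+m(x^2+y^2)+O(m^2)
=2x-\xi^{-1}+2m(x^2-x\xi^{-1})+O(m^2).
\]
So for $\nu=0$ we have $a_\theta=m\psi_0+2\theta m^2\psi_1+\OO(|m|^3)$, where
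$\psi_0=2x-\xi^{-1}$ and $\psi_1=x^2-x\xi^{-1}$ near $\mathcal C$. All brackets
in the Magnus series are $\OO(|m|^3)$, which gives the expansion of
$\phi_{m,0}$. Finally, near $\mathcal C$,
\[
\{\psi_0,\psi_1\}=-\xi^{-3},\qquad\{\psi_0,\xi^{-n}\}=2n\,\xi^{-n-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L4}
Let $k\ge2$ be fixed, let $J\ge t^c$ be an integer, and suppose that
\[
th^kr=J,\qquad r\le J^{-2},\qquad0<h\le r/J,\qquad
h\le r/J^2\ \text{ if }k=2 .
\]
For $0\le p,q<J$ let $|c_{pq}|\le1$ and
\begin{gather*}
m_{pq}=\frac rJ\big(p+O(1)\big),\qquad m_{pq}-m_{p0}=\frac hJ\big(q+O(1)\big),\\
\nu_{pq}\ll r^2,\qquad\nu_{pq}-\nu_{p0}\ll hrJ^{-2}.
\end{gather*}
Then $\sum_{p,q}c_{pq}K_{m_{pq},\nu_{pq}}=O(J^{2-1/B_k+\e})$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L1} with $V_i=U(\phi_i)$, where $\phi_i=\phi_{m_i,\nu_i}$, and
with vectors $f$ in the image of $K_{0,0}$. In view of Lemma \ref{L3}, it is
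enough to show that
\begin{equation}\label{goal}
(\E W_k)K_{0,0}=O(J^{\e-1}).
\end{equation}

Put $\delta_l=m_{j_l}-m_{i_l}\ll h$ and $\mu_l=m_{j_l}+m_{i_l}\ll r$. By Lemma
\ref{L3} and the hypotheses,
\begin{equation}\label{phi}
\phi_i=m_i\psi_0+\OO(r^2),\qquad
\Delta_l:=\phi_{j_l}-\phi_{i_l}=\delta_l(\psi_0+\mu_l\psi_1)+\OO(hrJ^{-2}).
\end{equation}
By Lemma \ref{L2} we have $W_l=U(w_l)+O(1/t)$, where
\[
w_1=(\mp\phi_{i_1})*(\pm\phi_{j_1}),\qquad
w_l=\big(-e^{\pm\ad_{\phi_{i_l}}}w_{l-1}\big)*
\big(e^{\pm\ad_{\phi_{j_l}}}w_{l-1}\big).
\]
Here and below the signs depend only on $k$ and $l$.

Since $\{\psi_0,\psi_0\}=0$, \eqref{phi} gives $\{\phi_i,\Delta_1\}=\OO(hr^2)$
for every $i$. So $w_1=\pm\Delta_1+\OO(hr^2)$ by \eqref{diff}, and
\[
\{\phi_i,w_1\}=\OO(hr^2),\qquad
\{\Delta_2,w_1\}=\pm\delta_1\delta_2(\mu_1-\mu_2)\{\psi_0,\psi_1\}
+\OO(h^2rJ^{-2}).
\]
When the difference of the two exponential series in $w_l$ is telescoped, each
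term contains one $\Delta_l$. The first term is $\pm\{\Delta_l,w_{l-1}\}$ and
the others are $\OO(h^lr^2)$. For $l=2$ this follows from the last display, and
for $l>2$ from the inductive bound $w_{l-1}=\OO(h^{l-1}r)$. Using \eqref{diff}
and \eqref{phi} again, we obtain by induction
\[
w_l=\pm\delta_1\cdots\delta_l(\mu_1-\mu_2)\ad_{\psi_0}^{l-1}\psi_1
+\OO(h^lrJ^{-2})\qquad(2\le l\le k).
\]

Put $\psi=\pm\ad_{\psi_0}^{k-1}\psi_1$ and
$P=t\delta_1\cdots\delta_k(\mu_1-\mu_2)$. If $k=2$, replace $\mu_2$ in $P$ by
$2m_{p_20}$; this changes $P$ by $O(th^3)=O(1/J)$. As $th^kr=J$, we conclude
that
\[
\E W_k=G(\Op(\psi))+O(1/J),\qquad G(z)=\E\,e^{iPz}.
\]
By \eqref{wkb} and the last part of Lemma \ref{L3},
$K_{0,0}=\Op(\psi)K'+O(1/t)$. Here $K'=O(1)$ is $K_{0,0}$ with $\omega$ replaced
by $\omega/\psi(x,(x-y)^{-1})$. By the spectral theorem, \eqref{goal} will
therefore follow from
\begin{equation}\label{G}
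zG(z)\ll J^{\e-1}\qquad(z\ll1).
\end{equation}

Fix $p_k$, and put $y_q=(m_{p_kq}-m_{p_k0})J/h=q+O(1)$. Then
$P=Q\,(y_{q_k'}-y_{q_k})$, where $Q$ is independent of $q_k,q_k'$ and
\[
Q=J^{-k}n_0n_1\cdots n_{k-1}+O(1/J),\qquad n_0=2(p_1-p_2),\quad n_l=q_l'-q_l .
\]
The integers $n_l\ll J$ are independent, and each takes any given value with
probability at most $1/J$. By the divisor bound, $Q$ falls in any given interval
of length $1/J$ with probability $O(J^{\e-1})$.

The conditional mean of $e^{iPz}$ is $\E|D(Q)|^2$, where
$D(u)=J^{-1}\sum_qe^{izuy_q}$. By Sobolev's inequality on intervals of length
$1/J$, this is
\[
\ll J^\e\int_{u\ll1}\big(|D(u)|^2+J^{-2}|D'(u)|^2\big)\,du
\ll J^{\e-2}\,\#\{(q,q'):|z(y_q-y_{q'})|\le1\}\ll\frac{J^{\e-1}}{|z|}.
\]
This proves \eqref{G}.
\end{proof}

When the operators depend smoothly on an integer variable, ordinary differencing
is available.

\begin{lemma}\label{L5}
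Let $n\ge2$ be fixed, $J\ge t^c$, $J^2\le H\le t$, and
$tJ^{n-1}\le Y^n\le t^{O(1)}$. Let $z$ run over the elements of a coset of
$\mathbb Z$ in an interval on which $z\asymp Y$, and put $\varrho=Y/(Hz)$. Then
\[
\sum_z\varrho^{it}K_{-\varrho/2,\,\varrho^2/4}=O\big(YJ^{-2^{-n}+\e}\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L3} it suffices to bound $\lambda=\|Y^{-1}\sum_zV(z)\|$, where
$V(z)=z^{-it}U(\phi(z/Y))$. The symbol $\phi(\kappa)$ is $\OO(1/H)$, together
with its derivatives in $\kappa$.

Put $D=\lceil Y(J/t)^{1/n}\rceil$, so that $J\le D\ll Y$. Van der Corput's
inequality holds for vectors in a Hilbert space with the usual proof (cf.\
\cite{Be}). It gives
\[
\lambda^2\ll\frac1D+\frac1D\sum_{1\le d\le D}
\Big\|\frac1Y\sum_zV(z)^*V(z+d)\Big\| .
\]
We apply this $n$ times. By Lemma \ref{L2} and \eqref{diff}, each step reduces
the size of the symbol and of its $\kappa$-derivatives by a factor $D/Y$. The
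final symbol is $\OO(J/(tH))$, so its exponential is $1+O(J/H)$. Hence
\[
\lambda^{2^n}\ll\frac1J+\frac1{D^n}\sum_{1\le d_1,\dots,d_n\le D}
\Big|\frac1Y\sum_z\exp(-it\,\Delta_{d_1}\cdots\Delta_{d_n}\log z)\Big|,
\]
where $\Delta_df(z)=f(z+d)-f(z)$ and $z$ runs over a subinterval. The derivative
of the phase is monotonic, and its size is
$\asymp td_1\cdots d_nY^{-n-1}\ll J/Y=o(1)$. By the Kusmin--Landau inequality,
the last modulus is $\ll Y^n/(td_1\cdots d_n)$. Thus
$\lambda^{2^n}\ll J^{-1}\log^nt$.
\end{proof}

The last lemma passes from operators to discrete sums. For a finite multiset
$\mathcal X$ in a fixed bounded interval, let $\mathcal E(\mathcal X)$ be the
number of ordered pairs of its members at distance at most $1/t$.

\begin{lemma}\label{L6}
Let $K=\sum_jc_jK_{m_j,\nu_j}$ have kernel $K(x,y)$, where
$\sum|c_j|\le t^{O(1)}$. If $|a_x|,|b_y|\le1$, then
\[
\sum_{x\in\mathcal X}\sum_{y\in\mathcal Y}a_xb_yK(x,y)
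\ll t\,(\|K\|+t^{-A})\,\mathcal E(\mathcal X)^{1/2}\mathcal E(\mathcal Y)^{1/2}.
\]
\end{lemma}

\begin{proof}
Integration by parts shows that the Fourier transform of $K(x,y)$ has negligible
$L^1$-norm outside a disc of radius $O(t)$. Let $\chi$ be an even Schwartz
function whose Fourier transform equals $1$ on a large enough interval about
$0$. Then convolution with $t\chi(t\,\cdot)$ in each variable changes $K(x,y)$
negligibly. It remains to note that
$\|\sum_xa_xt\chi(t(\cdot-x))\|_2^2\ll t\,\mathcal E(\mathcal X)$ and
$|\mathcal X|^2\ll t\,\mathcal E(\mathcal X)$, and likewise for $\mathcal Y$.
\end{proof}

\section{The twisted fourth moment}

From now on we write
\[
H=X/t=t^\eta .
\]

\begin{theorem}\label{T1}
We have $F(X,t)\ll Xt^{-\delta+\e}$, uniformly in $\eta$, with
\begin{equation}\label{d1}
\delta=\frac{\min(16\eta-5,\ 4\eta-1)}{144}\qquad
\Big(\frac5{16}\le\eta\le\frac{17}{50}\Big),
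\end{equation}
and, for any fixed integer $n\ge4$, with
\begin{equation}\label{d2}
\delta=\frac{\eta-2/n}{3n2^n}\qquad\Big(\frac2n\le\eta\le\frac12\Big).
\end{equation}
\end{theorem}

By \eqref{triv} we may suppose that $\delta\ge\e$. We first reduce the theorem to
an exponential sum. The approximate functional equation \cite[\S5.2]{IK} gives,
for $x\asymp X$ and with a negligible error,
\[
|\zeta(\hf+ix)|^2=2\sum_{a_1,a_2\ge1}(a_1a_2)^{-1/2}(a_1/a_2)^{ix}\,
\mathcal V(a_1a_2,x).
\]
Here $y^ix^j\partial_y^i\partial_x^j\mathcal V(y,x)\ll(1+y/x)^{-A}$, by
Stirling's formula. Multiply this identity by its complex conjugate, written
with variables $b_1,b_2$, and put
\[
L=\log(a_1/a_2)-\log(b_1/b_2).
\]
With $x=Xu$, the phase in $F(X,t)$ is $t(uHL-\log u)$, up to a constant. Its
stationary point is $u=1/(HL)$. So the $x$-integral equals $Xt^{-1/2}L^{it}$
times a smooth weight supported in $\frac13\le HL\le3$, with a negligible error.

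Make smooth dyadic partitions $a_1a_2\asymp M$, $b_1b_2\asymp N$ and
$a_1b_1/(a_2b_2)\asymp Y^2$. Only $M,N\le X^{1+\e}$ contribute. The substitution
$(a_1,a_2,b_1,b_2)\mapsto(b_2,b_1,a_2,a_1)$ preserves $L$ and inverts $Y$, so we
may suppose that $1\le Y\le X^2$. Thus
\begin{equation}\label{FS}
F(X,t)\ll1+X^{1+\e}\max\frac{|S|}{(tMN)^{1/2}},\qquad
S=\sum\Omega\Big(HL,\frac{a_1a_2}M,\frac{b_1b_2}N,\frac{a_1}{a_2Y}\Big)L^{it},
\end{equation}
where $\Omega$ has bounded derivatives and is supported in a fixed compact
subset of $(0,\infty)^4$.

\begin{lemma}\label{L7}
Let $H\le t$, and let $J\ge t^c$ be an integer. Then
$S\ll t^\e(tMN)^{1/2}J^{-1/B}$ in each of the following cases.
\begin{enumerate}
\item[\rm(i)] $B=B_k$ with $k\ge3$ fixed, $JY\le Ht^{-1/(k+1)}$, and
$J^3\le t^{1/(k+1)}$.
\item[\rm(ii)] $B=8$, $J\le Y\le H/J^3$, $tJ^2\le H^3Y$, and $H^2J^3\le t$.
\item[\rm(iii)] $B=2^n$ with $n\ge2$ fixed, $tJ^{n-1}\le Y^n$, and $J^2\le H$.
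\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Short arcs.} Let $\vartheta$ be smooth and compactly supported, with
$\sum_{l\in\mathbb Z}\vartheta(x-l)=1$. Let $S(z)$ be the sum $S$ with the extra
factor $\vartheta(\frac HY(\frac{a_1}{a_2}-z))$. It vanishes unless
$z\asymp Y$, and
\begin{equation}\label{arcs}
S=\sum_{z\in(Y/H)\mathbb Z}S(z)=\frac HY\int S(z)\,dz .
\end{equation}
Put
\[
g_z=\begin{pmatrix}(H/Y)^{1/2}&0\\0&(Y/H)^{1/2}\end{pmatrix}
\begin{pmatrix}1&-z\\0&1\end{pmatrix},\qquad
\bu=g_z\binom{a_1}{a_2},\quad\bv=g_z\binom{b_1}{b_2}.
\]
Write $[\bu]=u_1/u_2$ for the slope of a vector, and $R_M=(M/H)^{1/2}$. Then
\[
S(z)=\sum_{\bu,\bv\in g_z\mathbb Z^2}\Omega_z(\bu/R_M,\bv/R_N)\,L^{it},\qquad
L=\log\frac{Hz/Y+[\bu]}{Hz/Y+[\bv]} .
\]
The function $\Omega_z$ has bounded derivatives, including those in $z/Y$. It is
supported in a fixed compact subset of the open set where $u_2>0$, $v_2>0$ and
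$[\bu]>[\bv]$.

\smallskip
\emph{Arcs with a common lattice.} Let $\Lambda$ be a lattice of covolume $1$.
Suppose that we have a family of $t^{O(1)}$ pairs $(z,\tau)$ with
$g_z\mathbb Z^2=\tau\Lambda$. Here
$\tau=\left(\begin{smallmatrix}\tau_1&\tau_2\\ \tau_3&\tau_4\end{smallmatrix}\right)$
lies in a small fixed neighbourhood $\mathcal U$ of the identity in
$SL(2,\mathbb R)$, and $\tau_3\ll t^{-c}$. Replace $\bu,\bv$ by
$\tau\bu,\tau\bv$, so that the new variables run over $\Lambda$. Differentiating
$\log\big(Hz/Y+\frac{\tau_1w+\tau_2}{\tau_3w+\tau_4}\big)$ in $w$, we find that
$L=\varrho\exp\Phi_{m,\nu}([\bu],[\bv])$, where
\begin{equation}\label{par}
\alpha=-\frac{\tau_3}{\tau_4},\qquad
\frac1\varrho=\tau_4^2\,\frac{Hz}Y+\tau_2\tau_4\asymp H,\qquad
m=\alpha-\frac\varrho2,\qquad\nu=\frac{\varrho^2}4 .
\end{equation}

The functions $\Omega_z(\tau\bu,\tau\bv)$ are all supported in a fixed compact
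subset of the open set above. Choose a compact $\mathcal D\subset\{u_2>0\}$ such
that $\mathcal D\times\mathcal D$ contains this subset. Choose $\omega$ in
Section 3 so that $\omega([\bu],[\bv])=1$ on it. By Fourier inversion,
\[
\Omega_z(\tau\bu,\tau\bv)=\omega([\bu],[\bv])\int_{\mathbb R^4}
c_{z,\tau}(\bw)\,e^{i\bw\cdot(\bu,\bv)}\frac{d\bw}{(1+|\bw|)^5},
\qquad c_{z,\tau}(\bw)\ll1 .
\]
Let $\mathcal E_M(\Lambda)$ be the value of $\mathcal E$ for the slopes of the
vectors in $\Lambda\cap R_M\mathcal D$. Lemma \ref{L6} gives
\begin{equation}\label{common}
\sum_{(z,\tau)}S(z)\ll\big(t\,\mathcal E_M(\Lambda)\mathcal E_N(\Lambda)\big)^{1/2}
\Big(\sup_{\bw}\Big\|\sum_{(z,\tau)}c_{z,\tau}(\bw)\varrho^{it}K_{m,\nu}\Big\|
+t^{-A}\Big).
\end{equation}
Distinct slopes in $\Lambda\cap R_M\mathcal D$ differ by
$\gg R_M^{-2}\gg t^{-1-\e}$. Therefore
\begin{equation}\label{lines}
\mathcal E_M(\Lambda)\ll t^\e\sum_\ell\#(\ell\cap\Lambda\cap R_M\mathcal D)^2,
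\end{equation}
where $\ell$ runs over the lines through the origin.

\smallskip
\emph{Case} (iii). Use the integral in \eqref{arcs}, and group together the
values $z\in z_0+\mathbb Z$, where $0\le z_0<1$. They share the lattice
$\Lambda=g_{z_0}\mathbb Z^2$, with $\tau=1$. The coefficients $c_{z,1}(\bw)$
have bounded variation in $z$. By partial summation and Lemma \ref{L5}, the norm
in \eqref{common} is $\ll YJ^{-1/B+\e}$.

The lines in \eqref{lines} correspond to reduced fractions $p/q=z_0+O(Y/H)$ with
$1\le q\ll(M/Y)^{1/2}$. Each contributes $O(M/(Yq^2))$ to the sum. Hence
\[
\int_0^1\mathcal E_M(g_{z_0}\mathbb Z^2)\,dz_0
\ll t^\e\sum_q\frac{qY}H\cdot\frac M{Yq^2}\ll t^\e\,\frac MH .
\]
The assertion follows from \eqref{arcs}, \eqref{common} and the Cauchy--Schwarz
inequality.

\smallskip
\emph{Cases} (i) \emph{and} (ii). Here $Y\le H$. In case (i) put
$h=t^{-1/(k+1)}$ and $r=Jh$. In case (ii) put $k=2$, and choose
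\[
\frac J{HY}\le h\le\frac1H,\qquad\frac{JY}H\le r\le\frac1{J^2},\qquad th^2r=J;
\]
the hypotheses say exactly that this is possible. In both cases $h$ and $r$
satisfy the conditions of Lemma \ref{L4}.

The set $\mathcal U_r=\{\tau\in\mathcal U:0\le\alpha<r\}$ has Haar measure
$|\mathcal U_r|\asymp r$. Let $\mathcal F$ be a fundamental domain for
$SL(2,\mathbb R)/SL(2,\mathbb Z)$. For $g\in\mathcal F$, let $\mathcal P(g)$
consist of the pairs $(z,\tau)$ with
\[
z\in(Y/H)\mathbb Z,\quad z\asymp Y,\qquad
\tau=g_z\gamma^{-1}g^{-1}\in\mathcal U_r,\quad\gamma\in SL(2,\mathbb Z).
\]
These pairs share the lattice $\Lambda=g\mathbb Z^2$. Unfolding the sum over
$\gamma$ gives
\begin{equation}\label{unfold}
S=\frac1{|\mathcal U_r|}\int_{\mathcal F}\sum_{(z,\tau)\in\mathcal P(g)}S(z)\,dg .
\end{equation}

If $\mathcal P(g)$ is not empty, then every non-zero vector of $\Lambda$ has
length $\gg H^{-1/2}$. The sum in \eqref{lines} is then
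$\ll\sum R_M^2|\bu|^{-2}$, taken over $\bu\in\Lambda$ with
$H^{-1/2}\ll|\bu|\ll R_M$. By Siegel's theorem \cite{Si}, the integral over
$\mathcal F$ of a sum over non-zero lattice vectors is a constant times the
integral over $\mathbb R^2$. So the integral of $\mathcal E_M(\Lambda)$ over
these $g$ is $\ll t^\e M/H$. By \eqref{common} and \eqref{unfold}, it remains to
prove that
\begin{equation}\label{need}
\sum_{(z,\tau)\in\mathcal P(g)}c_{z,\tau}K_{m,\nu}=O(rHJ^{-1/B+\e})
\qquad(|c_{z,\tau}|\le1).
\end{equation}

For this we need the spacing of the parameters \eqref{par}. The vector
\[
g\gamma\binom10=\tau^{-1}g_z\binom10=(H/Y)^{1/2}\binom{\tau_4}{-\tau_3}
\]
is primitive in $\Lambda$. Call the set of pairs with a given value of this
vector a \emph{fan}. In a fan, $\alpha$ and $\tau_4$ are constant. The vectors
of different fans have determinant at least $1$ in modulus, so their values of
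$\alpha$ differ by $\gg Y/H$.

If $(z,\tau)$ and $(z',\tau')$ lie in one fan, then
$\gamma'=\gamma\left(\begin{smallmatrix}1&l\\0&1\end{smallmatrix}\right)$ with
$l\in\mathbb Z$. The upper right entry of $\tau'\tau^{-1}$ is
$(z-z'-l)H/Y$, and it is bounded. Thus $z'=z-l+O(Y/H)$, and each $l$ gives
$O(1)$ pairs. It follows that a fan has $O(Y)$ members. By \eqref{par}, it has
$O(\lambda HY)$ members with $m$ in any interval of length $\lambda\ge1/(HY)$.

In case (i), assign the label $(p,q)$ to the pairs with
$0\le\alpha-ph-qh/J<h/J$. Since $h/J\ge Y/H$, each label is used
$O(hH/J)=O(rHJ^{-2})$ times. Hence $\mathcal P(g)$ splits into $O(rHJ^{-2})$
arrays in which no label is repeated. We have $m=\alpha+O(h/J)$ and
$\nu\ll H^{-2}\le hrJ^{-2}$.

In case (ii), assign the label $p$ to the pairs with $0\le\alpha-pr/J<r/J$.
These make up $O(rH/(JY))$ fans. Cut each fan into $O(1/(Hh))$ segments, in each
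of which $m$ ranges over an interval of length $h$. Divide this interval into
$J$ equal parts, labelled by $q$. Each part contains $O(hHY/J)$ pairs. So the
pairs with label $p$ split into
\[
\ll\frac{rH}{JY}\cdot\frac1{Hh}\cdot\frac{hHY}J=\frac{rH}{J^2}
\]
rows, each lying in one segment and repeating no $q$. Taking one row for each
$p$ at a time, we again get $O(rHJ^{-2})$ arrays. We have $m=\alpha+O(r/J)$ and
$\nu\ll r^2$, and within a row $\nu$ varies by $O(h/H)=O(hrJ^{-2})$.

In either case, fill the vacant places of each array with admissible parameters
and zero coefficients. Lemma \ref{L4} applies to each array, and \eqref{need}
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We combine \eqref{FS} with Lemma \ref{L7}. Let $\delta$ be given by \eqref{d1},
so that $\delta\le\frac1{400}$. Write $Y=t^y$, and use
\begin{align*}
&\text{(i), with } k=3\text{ and } J=\lfloor t^{20\delta}\rfloor,
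&&\text{if } y\le\eta-\tfrac14-20\delta;\\
&\text{(ii), with } J=\lfloor t^{8\delta}\rfloor,
&&\text{if }\eta-\tfrac14-20\delta<y\le\eta-24\delta;\\
&\text{(iii), with } n=4\text{ and } J=\lfloor t^{16\delta}\rfloor,
&&\text{if } y>\eta-24\delta.
\end{align*}
The condition $tJ^2\le H^3Y$ in (ii) follows from $144\delta\le16\eta-5$. The
conditions $J\le Y$ in (ii) and $tJ^3\le Y^4$ in (iii) follow from
$144\delta\le4\eta-1$. The others follow from the ranges of $y$ and from
$60\delta\le\frac14$, $2\eta+24\delta\le1$ and $32\delta\le\eta$. Since
$B=20,8,16$ respectively, each case saves $t^\delta$.

For \eqref{d2}, take $J=\lfloor t^{(\eta-2/n)/(2n)}\rfloor$. Then
$J\le H^{1/2}t^{-1/n}$ and $J^3\le t^{1/n}$. Use (i) with $k=n-1$ if
$Y\le H^{1/2}$, and (iii) if $Y>H^{1/2}$. In both cases $B\le3\cdot2^{n-1}$.
\end{proof}

\section{The spectral bound}

For larger $X$ we use spectral theory. Let $\kappa_j^2+\frac14$ be the
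eigenvalues of the Hecke--Maass cusp forms for $SL(2,\mathbb Z)$, let $H_j(s)$
be their Hecke series, and let $\alpha_j$ be the usual harmonic weights
\cite{Mo2}. Katok and Sarnak \cite{KS} proved that $H_j(\hf)\ge0$, and Ivi\'c
\cite{Iv0} proved that
\begin{equation}\label{cubic}
\sum_{|\kappa_j-t|\le G}\alpha_jH_j^3(\hf)\ll Gt^{1+\e}\qquad(t^\e\le G\le t).
\end{equation}
The next estimate is in substance the one behind \eqref{record}. We include a
proof because it is not stated in this form in \cite{Iv2}.

\begin{lemma}\label{L8}
For $t^c\le H\le t^{1/c}$ we have
$F(X,t)\ll Xt^\e\big(H^{-1/2}+t^{1/2}H^{-3/2}\big)$.
\end{lemma}

\begin{proof}
Let $g$ be entire, real on $\mathbb R$, and rapidly decreasing in horizontal
strips. Put $g_c(L)=\int g(x)\cos(xL)\,dx$. Motohashi's formula
\cite[Theorem 4.2]{Mo2} states that
\begin{align*}
\int_{-\infty}^\infty|\zeta(\hf+ix)|^4g(x)\,dx
={}&\mathcal R(g)+\sum_j\alpha_jH_j^3(\hf)\Lambda(\kappa_j)\\
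&+\frac1\pi\int_{-\infty}^\infty
\frac{|\zeta(\hf+ir)|^6}{|\zeta(1+2ir)|^2}\Lambda(r)\,dr
+\sum_{l\ge1}\beta_l\Lambda\big((\hf-2l)i\big).
\end{align*}
The numbers $\beta_l\ll l^{O(1)}$ come from holomorphic cusp forms. The term
$\mathcal R(g)$ is the integral of $g$ against the real part of a polynomial in
the functions $(\Gamma^{(a)}/\Gamma)(\hf+ix)$, plus
$O(|g(\frac i2)|+|g'(\frac i2)|)$. With $w=\hf+ir$ and $T=\tanh(L/4)$,
\begin{gather*}
\Lambda(r)=\int_0^\infty\frac{g_c(L)}{2\sinh(L/2)}
\operatorname{Re}\Big\{\Big(1+\frac i{\sinh\pi r}\Big)\mathcal Q_w(L)\Big\}\,dL,\\
\mathcal Q_w(L)=\frac{\Gamma^2(w)}{\Gamma(2w)}(e^L-1)^w\,{}_2F_1(w,w;2w;1-e^L)
=\frac{2\sqrt\pi\,\Gamma(w)}{\Gamma(w+\hf)}\,T^w\,{}_2F_1(w,\hf;w+\hf;T^2).
\end{gather*}
The last equality is a quadratic transformation (see \cite[Lemma 3]{Iv2}). The
coefficients of the last series have modulus at most $1$.

Let $g_0(x)=\varphi(|x|/X)|x|^{-it}$. Define $g$ by restricting the Fourier
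transform of $g_0$ smoothly to $\frac13\le H|L|\le3$, with a cut-off equal to
$1$ on $\frac25\le H|L|\le\frac52$. Then $g-g_0$ is negligible in every Schwartz
seminorm. Stationary phase gives $g_c(L)=Xt^{-1/2}L^{it}W(HL)$ for $L>0$, where
$W$ has bounded derivatives. We apply the formula to the real and imaginary
parts of $g$ and recombine them. The term $\mathcal R$ and the sum over $l$ are
negligible, by repeated integration by parts.

The function $\Lambda(r)$ is even for real $r$. For $r>0$ it is a combination,
with coefficients $\ll(1+r^{-1})(1+r)^{-1/2}X(tH)^{-1/2}$, of the two integrals
\[
\int W_{r,\pm}(HL)\exp\big(it\log L\pm ir\log\tanh(L/4)\big)\frac{dL}L,
\]
where the $W_{r,\pm}$ have bounded derivatives. The factor $r^{-1}$ is harmless,
since $1/\zeta(1+2ir)$ vanishes at $r=0$.

In the variable $\log L$, the phase has first derivative
$t\pm r(L/2)/\sinh(L/2)=t\pm r+O(rH^{-2})$. Its second derivative has size
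$\asymp rH^{-2}$, and the higher ones are $O(rH^{-2})$. Put $G=1+tH^{-2}$. The
range $|r-t|>Gt^\e$ contributes negligibly. In the remaining range, the second
derivative test gives $\Lambda(r)\ll Xt^{-1}(GH)^{-1/2}$. By \eqref{cubic} and
the bounds $\zeta(\hf+ir)\ll r^{1/6+\e}$ and $1/\zeta(1+2ir)\ll r^\e$, we obtain
$F(X,t)\ll Xt^\e(G/H)^{1/2}$.
\end{proof}

\begin{corollary}\label{C1}
For every $\lambda>0$ there is a $\delta_1>0$, depending only on $\lambda$, such
that $F(X,t)\ll X^{1-\delta_1}$ for $X^\lambda\le|t|\le X^{1-\lambda}$.
\end{corollary}

\begin{proof}
By conjugation we may take $t>0$. Then $\lambda\le\eta\le1/\lambda$. Use Lemma
\ref{L8} if $\eta\ge\hf$, and \eqref{d2} with $n>4/\lambda$ otherwise.
\end{proof}

\section{New bounds for $\Z_2(s)$}

Write $|\zeta(\hf+ix)|^4=Q_4(\log x)+E_2'(x)$, where $Q_4$ is a quartic
polynomial and $E_2$ is the error term in the fourth moment. The part of
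$\Z_2(s)$ coming from $Q_4$ is a polynomial in $1/(s-1)$ without constant term.
In the other part we insert a smooth, non-negative dyadic partition of unity.

The piece containing $x=1$ is $O(1/t)$, by an integration by parts. Ivi\'c and
Motohashi \cite{IM} proved that $\int_0^XE_2^2(x)\,dx\ll X^{2+\e}$. So the piece
with $x\asymp X$ is $\ll|s|X^{1/2-\s+\e}$, again by an integration by parts. The
dyadic series therefore continues $\Z_2(s)$ to $\s>\hf$, and for a suitable
$C=C(\s)$ the terms with $X>t^C$ contribute $O(1/t)$. In the other terms the
integral of $Q_4$ is negligible. Thus
\begin{equation}\label{dyadic}
\Z_2(\s+it)=\sum_{2\le X=2^j\le t^C}X^{-\s}F(X,t)+O(1/t)\qquad(\s>\hf),
\end{equation}
where the weight $\varphi\ge0$ depends only on $\s$.

\begin{theorem}\label{T2}
For fixed $\hf<\s\le1$ and $t\ge2$ we have $\Z_2(\s+it)\ll t^{\mu(\s)+\e}$,
where
\[
\mu(\s)=\max\Big(\frac{565-566\s}{424},\ \frac{21}{16}(1-\s)\Big)
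\le\frac{141}{106}(1-\s).
\]
\end{theorem}

\begin{proof}
The term $X=t^{1+\eta}$ in \eqref{dyadic} is $\ll t^{f(\eta)+\e}$, where
\[
f(\eta)=(1+\eta)(1-\s)-\delta(\eta)
\]
and $t^{\delta(\eta)}$ is the saving over \eqref{triv}. For $\eta\le\frac5{16}$
we take $\delta=0$, so that $f$ is non-decreasing. For
$\frac5{16}\le\eta\le\frac{71}{212}$ we use \eqref{d1}, so that $f$ is convex.
For $\eta\ge\frac{71}{212}$, Lemma \ref{L8} allows
$\delta=\hf\min(3\eta-1,\eta)$, so that $f$ is decreasing. Both choices give
$\delta(\frac{71}{212})=\frac1{424}$. Hence the maximum of $f$ is the larger of
\[
f\Big(\frac5{16}\Big)=\frac{21}{16}(1-\s)\qquad\text{and}\qquad
f\Big(\frac{71}{212}\Big)=\frac{283}{212}(1-\s)-\frac1{424}.\qedhere
\]
\end{proof}

\begin{theorem}\label{T3}
Let $n\ge4$ be an integer, and let $\s$ be fixed with
$1-1/(3n2^n)\le\s\le1$. Then for $t\ge2$
\[
\Z_2(\s+it)\ll t^{(1+\frac2n)(1-\s)+\e}.
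\]
\end{theorem}

\begin{proof}
Take $\delta=0$ for $\eta\le2/n$. For $2/n\le\eta\le\hf$, \eqref{d2} gives
$\delta\ge(\eta-2/n)(1-\s)$. For $\eta\ge\hf$, Lemma \ref{L8} gives
$\delta=\eta/2$. In each range $f(\eta)\le(1+2/n)(1-\s)$.
\end{proof}

Choosing $n$ as large as possible gives the factor $1+O(1/\log\frac1{1-\s})$
mentioned in Section 1.

\section{The conjecture on $\Z_2(s)$ near the line $\s=1$}

Ivi\'c \cite{Iv3} proved that
$\int_1^T|\Z_2(\s+it)|^2\,dt\ll T^{(15-12\s)/5+\e}$ for
$\frac56\le\s\le\frac54$. For $\s$ near $1$, this gives \eqref{conj} outside a
subset of $[T,2T]$ of measure about $T^{3/5}$. The exponent $\frac35$ can now be
made arbitrarily small.

\begin{theorem}\label{T4}
For every $\rho>0$ there is a $\delta>0$ such that, for each fixed
$1-\delta\le\s\le1$,
\[
\operatorname{meas}\{t\in[T,2T]:|\Z_2(\s+it)|>T^{-\delta}\}\ll T^\rho .
\]
\end{theorem}

\begin{proof}
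We may suppose that $\rho\le1$. Put $\lambda=\rho/10$, take $\delta_1\le\lambda$
from Corollary \ref{C1}, and put $\delta=\delta_1/12$. We use \eqref{dyadic}.

By Cauchy's formula, each derivative of $|\zeta(\hf+ix)|^4$ is $O(X^2)$ for
$x\asymp X$. So the terms with $X\le T^{1-\lambda}$ are negligible, by
integration by parts. The terms with $X\ge t^{3/2}$ contribute $O(T^{-1/10})$,
by Lemma \ref{L8}. Each of the others is $O(T^{-2\delta})$, provided that
\begin{equation}\label{good}
|F(X,t)|\le X^{1-\delta_1/3}.
\end{equation}
By Corollary \ref{C1}, this holds if $X\ge T^{1+2\lambda}$ and $T$ is large.

For $T^{1-\lambda}<X<T^{1+2\lambda}$ we use the Hal\'asz--Montgomery argument.
Suppose that \eqref{good} fails at points $t_1,\dots,t_R$ which lie in an
interval of length $X^{1-\lambda}$ and are at least $X^\lambda$ apart. Apply the
Cauchy--Schwarz inequality with the positive measure
$\varphi(x/X)|\zeta(\hf+ix)|^4dx$. By \eqref{triv} and Corollary \ref{C1},
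\[
\big(RX^{1-\delta_1/3}\big)^2\le F(X,0)\sum_{i,j\le R}|F(X,t_i-t_j)|
\ll X^{2+\e}\big(R+R^2X^{-\delta_1}\big).
\]
Hence $R\ll X^{\delta_1}\le X^\lambda$, and in such an interval \eqref{good}
fails on a set of measure $O(X^{2\lambda})$. We can cover $[T,2T]$ by
$O(T^{2\lambda})$ such intervals, and there are $O(\log T)$ values of $X$. The
total measure is $O(T^{6\lambda})=O(T^\rho)$.
\end{proof}

Two things remain out of reach of this method. To prove \eqref{claim} at a fixed
$\s<1$ one needs $\delta(\eta)\ge(1-\s)\eta$ for all $\eta>0$, whereas the
saving in \eqref{d2} is exponentially small in $1/\eta$. To remove the
exceptional set in Theorem \ref{T4} one needs a power saving for $X\asymp t$,
where the dissection \eqref{arcs} has only a bounded number of arcs.

\begin{thebibliography}{99}

\bibitem{Be} V. Bergelson, Weakly mixing PET, \emph{Ergodic Theory Dynam.
Systems} {\bf 7} (1987), 337--349.

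\bibitem{BI} E. Bombieri and H. Iwaniec, On the order of $\zeta(\frac12+it)$,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) {\bf 13} (1986), 449--472.

\bibitem{DN} C. M. Dawson and M. A. Nielsen, The Solovay--Kitaev algorithm,
\emph{Quantum Inf. Comput.} {\bf 6} (2006), 81--95.

\bibitem{FP} A. de Faveri and M. Pandey, The sixth moment of the Riemann zeta
function, arXiv:2610.01035.

\bibitem{Iv0} A. Ivi\'c, On sums of Hecke series in short intervals, \emph{J.
Th\'eor. Nombres Bordeaux} {\bf 13} (2001), 453--468.

\bibitem{Iv1} A. Ivi\'c, On some conjectures and results for the Riemann
zeta-function and Hecke series, \emph{Acta Arith.} {\bf 99} (2001), 115--145;
arXiv:math/0311302.

\bibitem{Iv2} A. Ivi\'c, On the estimation of $\Z_2(s)$, in \emph{Analytic and
Probabilistic Methods in Number Theory} (A. Dubickas et al., eds.), TEV,
Vilnius, 2002, 83--98; arXiv:math/0311301.

\bibitem{Iv3} A. Ivi\'c, On the estimation of some Mellin transforms connected
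with the fourth moment of $|\zeta(\frac12+it)|$, arXiv:math/0404524.

\bibitem{Iv4} A. Ivi\'c, The Laplace and Mellin transforms of powers of the
Riemann zeta-function, arXiv:math/0605721.

\bibitem{IJM} A. Ivi\'c, M. Jutila and Y. Motohashi, The Mellin transform of
powers of the zeta-function, \emph{Acta Arith.} {\bf 95} (2000), 305--342.

\bibitem{IM} A. Ivi\'c and Y. Motohashi, The mean square of the error term for
the fourth power mean of the zeta-function, \emph{Proc. London Math. Soc.} (3)
{\bf 69} (1994), 309--329.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer.
Math. Soc., Providence, 2004.

\bibitem{Ja} J. J\"a\"asaari, On the cubic moment of Hardy's function,
arXiv:2612.45375.

\bibitem{Ju} M. Jutila, \emph{Lectures on a Method in the Theory of Exponential
Sums}, Tata Institute of Fundamental Research, Bombay, 1987.

\bibitem{KS} S. Katok and P. Sarnak, Heegner points, cycles and Maass forms,
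\emph{Israel J. Math.} {\bf 84} (1993), 193--227.

\bibitem{Ma} W. Magnus, On the exponential solution of differential equations
for a linear operator, \emph{Comm. Pure Appl. Math.} {\bf 7} (1954), 649--673.

\bibitem{Mo1} Y. Motohashi, A relation between the Riemann zeta-function and the
hyperbolic Laplacian, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) {\bf 22}
(1995), 299--313.

\bibitem{Mo2} Y. Motohashi, \emph{Spectral Theory of the Riemann Zeta-Function},
Cambridge University Press, Cambridge, 1997.

\bibitem{Si} C. L. Siegel, A mean value theorem in geometry of numbers,
\emph{Ann. of Math.} (2) {\bf 46} (1945), 340--347.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press,
Princeton, 1993.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc.,
Providence, 2012.

\end{thebibliography}
\end{document}
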